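\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\Jac}{\mathsf{Jac}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\hres}{\mathsf{hres}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{The comparison theorem of categorical Saito theory, by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tu proved that the Tsygan formality map identifies the categorical variation of
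semi-infinite Hodge structures of an isolated hypersurface singularity with
Saito's, up to a constant in the pairing. We give a short proof. On homology, the
formality map only reads off the leading term of a cyclic cycle, so the
connections can be compared without homotopies or configuration space integrals.
The pairings are compared using Schur's lemma for the Weyl algebra and one trace
in a Clifford algebra. This also shows that the constant is $(-1)^{N(N+1)/2}$,
where $N$ is the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

An isolated hypersurface singularity carries two variations of semi-infinite
Hodge structures (VSHS) in the sense of Barannikov~\cite{Bar}. One underlies
K.~Saito's theory of primitive forms~\cite{KSai}. The other comes from the
non-commutative Hodge theory~\cite{KKP} of the category of matrix factorizations.
Tu~\cite{Tu} showed that an explicit map, supplied by Tsygan formality, is an
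isomorphism between them. In this paper we prove his theorem by a degree argument.

\head{Saito's VSHS.}
Let $S=\K[[x_1,\dots,x_N]]$, and let $W\in(x_1,\dots,x_N)^2$ have an isolated
singularity. Put $R=\K[[t_1,\dots,t_m]]$. An \emph{unfolding} of $W$ is any
$F\in S[[t]]$ with $F|_{t=0}=W$. Saito's VSHS is the module
\[
\cV_F=H^N\big(\Omega_S^*[[t,u]],\,dF-ud\big)
\]
with its Gauss--Manin connection and its higher residue pairing $K^F$. The case
treated in~\cite{Tu} is $F=\mathscr W=W+\sum t_j\varphi_j$, where the $\varphi_j$
form a basis of the Jacobian ring $\Jac(W)$.

\head{The categorical VSHS.}
Let $A=\K[\epsilon_1,\dots,\epsilon_N]$ be the exterior algebra. Substituting
$\partial_{\epsilon_i}$ for $x_i$ turns $F$ into a poly-vector field on $A$ with
constant coefficients. Kontsevich's formality morphism~\cite{Kon} quantizes it to
an $A_\infty$ algebra $A^F$ over $R$. The categorical VSHS is the negative cyclic
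homology $HC^-_*(A^F)$, with Getzler's connection, the $u$-connection and the
pairing $\langle-,-\rangle_\hres$. Its name comes from the fact that $A^W$ is a
minimal model for $\MF(W)$~\cite{Dyc,Tu}, which we shall not need.

\head{The comparison.}
Shoikhet's solution of the Tsygan formality conjecture~\cite{Sho,Wil}, twisted by
$F$, is a chain map $\cU_0^{Sh,F}$ from the negative cyclic complex of $A^F$ to
$(\Omega_A^*[[t,u]],L_F+ud)$. The homology of the target is identified with
$\cV_F$ by $K^F$, and is a VSHS through this identification
(Section~\ref{sec:vshs}).

\begin{Theorem}\label{thm:main}
For every unfolding $F$ of $W$, the deformed Tsygan formality map induces an
isomorphism of $R[[u]]$-modules
\[
\cU_0^{Sh,F}:HC^-_*(A^F)\longrightarrow H^*\big(\Omega_A^*[[t,u]],\,L_F+ud\big)\cong\cV_F .
\]
It intertwines the connections in the $t$-directions and in the $u$-direction,
and it carries $\langle-,-\rangle_\hres$ to $(-1)^{N(N+1)/2}K^F$.
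\end{Theorem}

For $F=\mathscr W$, and with an unspecified constant in $\K^*$ in place of the
sign, this is the main theorem of~\cite{Tu}.

\head{Idea of the proof.}
Give each $\epsilon_i$ degree one. The homology of $L_F+ud$ lies in the top degree
$N$, and every negative cyclic class has a representative of degree at most $N$.
All corrections to the Hochschild--Kostant--Rosenberg (HKR) map lower the degree,
so they are invisible on such a representative. The same is true of all but one
term of Getzler's contraction operator. This settles both connections. For the
pairing we add the terms $\sum s_ix_i$ to $F$. Saito's module then becomes the
standard representation of a Weyl algebra, so a flat pairing is unique up to a
constant. The constant is read off at a Morse point.

\head{Earlier work.}
In~\cite{Tu}, the $t$-connections are compared by means of homotopies of
Calaque--Rossi~\cite{CR} and Cattaneo--Felder--Willwacher~\cite{CFW}, which are
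integrals over further configuration spaces. The $u$-connection is reduced to
this case by the Cartan homotopy formula and a count of edges. The pairings are
compared by M.~Saito's uniqueness theorem~\cite[Appendix]{MSai}, and their
non-degeneracy rests on the smoothness of $\MF(W)$. We use none of these
arguments. We take from the literature the constructions needed to state the
theorem (including the flatness of the categorical pairing), the HKR theorem, and
the basic properties of Grothendieck residues.

Shklyarov~\cite{Shk1,Shk2} proved a comparison for a different map, defined on a
curved dg model. The strategy of identifying the pairings through flatness and
uniqueness is his. He also conjectured the value $(-1)^{N(N+1)/2}$ of the constant
in his setting, on the basis of the quadratic case. The conjecture was proved by
Brown--Walker~\cite{BW}; see also~\cite{KK}. The grading on $A$ is familiar from
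the study of $A_\infty$ structures on exterior algebras~\cite{Sei,Efi,Tu}, and our
leading terms generalize the cycles used for $N=1$ in~\cite{CLT}.
Lemma~\ref{lem:schur} is an elementary instance of the classical principle that a
simple holonomic system has only scalar endomorphisms (see~\cite{Pham} for
Gauss--Manin systems). What is new here, to our knowledge, is
Proposition~\ref{prop:symbol} and its use in place of the homotopies.

\head{Organization of the paper.}
Section~\ref{sec:vshs} recalls the two VSHS's. Section~\ref{sec:quant} contains
two computations in $A^F$. Section~\ref{sec:tsygan} proves Theorem~\ref{thm:main}.

\head{Conventions.}
The field $\K$ has characteristic zero and the formality maps are defined over it;
for example $\K=\mathbb C$. For a vector space $X$, we write $X[[t,u]]$ for power
series with coefficients in $X$. We put $\partial_i=\partial/\partial x_i$ and
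$g^\star(u)=g(-u)$, and $f_{(n)}$ is the part of $f$ of degree $n$ in $x$. Signs
for $A_\infty$ algebras are the Koszul signs for shifted degrees, as
in~\cite{She}. In particular $\mu_2(\bone,a)=a$, and we write
$a*a'=(-1)^{|a|}\mu_2(a,a')$.

\section{Variations of semi-infinite Hodge structures}\label{sec:vshs}

The data of a VSHS are a free $R[[u]]$-module, a connection given by operators
$u\nabla_{t_j}$ and $u^2\nabla_u$, and an $R$-bilinear, $u$-sesquilinear pairing.
The pairing is \emph{flat}:
\[
\xi\langle\alpha,\beta\rangle=\langle\nabla_\xi\alpha,\beta\rangle+\langle\alpha,\nabla_\xi\beta\rangle
\qquad\text{for }\xi=\partial_{t_j}\text{ and }\xi=u\partial_u .
\]
We use the following standard fact several times.

\begin{Lemma}\label{lem:free}
Let $X$ be a $\Z$- or $\Z/2$-graded vector space, with an $R[[u]]$-linear
differential on $X[[t,u]]$. Suppose that the homology $H$ of the reduction modulo
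$(t,u)$ is finite-dimensional and concentrated in one degree. Then the homology of
$X[[t,u]]$ is isomorphic to $H[[t,u]]$, and its formation commutes with setting
any of the variables to zero.
\end{Lemma}

\begin{proof}
The homological perturbation lemma gives an $R[[u]]$-linear homotopy equivalence
with $H[[t,u]]$, whose differential vanishes for degree reasons.
\end{proof}

\head{Saito's VSHS.}
In terms of the commuting operators $D_i=(\partial_iF)-u\partial_i$, we
have\footnote{The differential is printed as $d\mathscr W+ud$ in~\cite{Tu}. The
connection, which is the one given there, requires the relative sign used here and
in~\cite{Shk2}.}
\[
\cV_F=S[[t,u]]\Big/\sum_iD_i\,S[[t,u]],\qquad
\nabla_{t_j}=\partial_{t_j}-\frac{\partial_{t_j}F}{u},\qquad
\nabla_u=\partial_u-\frac N{2u}+\frac F{u^2}.
\]
The $\partial_iW$ form a regular sequence, so $\cV_F$ is free by
Lemma~\ref{lem:free}, with reduction $\Jac(W)$.

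Let $S'=S[(\partial_1W\cdots\partial_NW)^{-1}]$, and let $\Res:S'\to\K$ be the
Grothendieck residue~\cite[III.9]{Har}, applied to power series coefficientwise.
It kills partial derivatives, and it kills fractions whose denominator omits one
of the $\partial_iW$. Since $D_i\equiv\partial_iW$ modulo $(t,u)$, the $D_i$ are
invertible on $S'[[t,u]]$. The higher residue pairing is
\[
K^F(f,g)=\Res\big(g^\star\,D_1^{-1}\cdots D_N^{-1}f\big);
\]
see~\cite{KSai}, and \cite[\S\S2.2, 4.1]{KK} for this form of it. The two
properties of $\Res$ show that it is well defined on $\cV_F$. It is perfect,
because modulo $(t,u)$ it is the residue pairing on $\Jac(W)$.

\head{Differential forms on $A$.}
Put $y_i=d\epsilon_i$ and $P=\K[y_1,\dots,y_N]$, so that $\Omega_A^*=A\otimes P$.
We grade $\Omega_A^*$ by the degree in $\epsilon$. Identify $P$ with the continuous
dual of $S$ by $y^I(g)=\partial^Ig(0)$. Then $(y_i\omega)(g)=\omega(\partial_ig)$.
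Contraction with $f\in S$ is given by $(f\omega)(g)=\omega(fg)$; thus $x_i$ acts as
$\partial/\partial y_i$. We have $d=\sum y_i\partial_{\epsilon_i}$, and the Lie
derivative $L_F=[F,d]$ gives
\[
L_F+ud=\sum_i\big((\partial_iF)+uy_i\big)\partial_{\epsilon_i}.
\]
This differential is homogeneous of degree $-1$. Modulo $(t,u)$, the linear dual of
the complex is the Koszul complex of the $\partial_iW$. By Lemma~\ref{lem:free},
\emph{the homology is concentrated in degree $N$}. Writing forms of degree $N$ as
$\theta\omega$ with $\theta=\epsilon_1\cdots\epsilon_N$, we identify it with the
free module
\[
\cH_F=\big\{\omega\in P[[t,u]]\;:\;(\partial_iF)\,\omega=-uy_i\omega\text{ for all }i\big\}.
\]
The identification in Theorem~\ref{thm:main} is the map $\kappa:\cV_F\to\cH_F$
defined by $\kappa(f)(g^\star)=K^F(f,g)$. It is an isomorphism because it is one
modulo $(t,u)$. The relations
$[\partial_{t_j}-u^{-1}\partial_{t_j}F,\,D_i]=0$ and
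$[\partial_u+u^{-2}F,\,D_i]=u^{-1}D_i$ show that $\kappa$ carries the connection of
$\cV_F$ to
\begin{equation}\label{eq:dualconn}
\nabla_{t_j}=\partial_{t_j}-\frac{\partial_{t_j}F}{u},\qquad
\nabla_u=\partial_u+\frac N{2u}+\frac F{u^2}
\qquad\text{on }\cH_F .
\end{equation}
Equivalently, $K^F$ is flat.

\head{The VSHS of a family of $A_\infty$ algebras.}
Let $\mu$ be a $\Z/2$-graded, strictly unital $A_\infty$ structure on $A\otimes R$
with $\mu_0\in R\cdot\bone$. Let $C=\bigoplus_nA\otimes(A/\K)[1]^{\otimes n}$ be the
space of reduced Hochschild chains. Negative cyclic homology is the homology of
$(C[[t,u]],b+uB)$. A cochain $\varphi$ acts by
$\iota(\varphi)=b^{1|1}(\varphi)+uB^{1|1}(\varphi)$, where
\begin{align*}
b^{1|1}(\varphi)(a_0|\cdots|a_n)&=\sum\pm\,\mu\big(a_{j+1},\dots,\varphi(\dots),\dots,a_0,\dots,a_i\big)|a_{i+1}|\cdots|a_j,\\
B^{1|1}(\varphi)(a_0|\cdots|a_n)&=\sum\pm\,\bone|a_{j+1}|\cdots|\varphi(\dots)|\cdots|a_0|\cdots|a_j .
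\end{align*}
In each term the $a_k$ appear in cyclic order. Let $\Gamma$ multiply
$a_0|\cdots|a_n$ by $-n$. The connection~\cite{Get,CLT} is induced by the following
operators, which preserve cycles and boundaries:
\begin{equation}\label{eq:ncconn}
u\nabla_{t_j}=u\partial_{t_j}-\iota(\partial_{t_j}\mu),\qquad
2u^2\nabla_u=2u^2\partial_u+u\Gamma+\iota\Big(\sum_n(2-n)\mu_n\Big).
\end{equation}

The pairing $\langle-,-\rangle_\hres$ is the sesquilinear extension of the Mukai
pairing~\cite[\S5]{She}. The latter sends $(a_0|\cdots|a_n,\ a'_0|\cdots|a'_{n'})$ to
a signed sum of supertraces of the maps
\[
z\longmapsto\mu\big(\dots,a_0,\dots,\mu(\dots,z,\dots,a_0',\dots),\dots\big)
\]
on $A\otimes R$, in which every letter is used once. Its overall sign, on which the
sign in Theorem~\ref{thm:main} depends, is fixed by
\begin{equation}\label{eq:mukai}
\langle a,a'\rangle=\str\big(z\mapsto(-1)^{|z||a'|}\,a*(z*a')\big)\qquad(a,a'\in A).
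\end{equation}

\emph{For every such $\mu$, this pairing descends to negative cyclic homology and is
flat.} For the $t$-directions this is proved by Sheridan~\cite[\S5]{She}. He works
over a field and without curvature. His proof is an identity on chains, with a
homotopy made of traces of composites of the $\mu_n$ and their derivatives, so it
holds over $R$ and extends to $C[[t,u]]$ by continuity. A curvature $\mu_0=r\bone$
only adds the scalar $-u^{-1}\partial_{t_j}r$ to $\nabla_{t_j}$, which cancels by
sesquilinearity.

Flatness in $u$ (compare~\cite[Proposition 2.6]{AT}) follows by the usual
rescaling~\cite{KKP,CLT}. Put $\tau=1+t_0$ and $\mu_n^\tau=\tau^{2-n}\mu_n$, and let
$\rho$ multiply $u^ka_0|\cdots|a_n$ by $\tau^{n-2k}$. Counting inputs gives
$(b^\tau+uB)\rho=\tau\rho(b+uB)$ and
$\langle\rho\alpha,\rho\beta\rangle^\tau(u)=\langle\alpha,\beta\rangle(\tau^{-2}u)$.
Since $\nabla_{t_0}\rho\alpha=-2u\nabla_u\alpha$ at $t_0=0$, flatness in $t_0$ for
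$\mu^\tau$ gives flatness in $u$ for $\mu$.

\section{Deformation quantization and leading terms}\label{sec:quant}

\head{Degrees.}
Let $V\subset A$ be the span of the $\epsilon_i$, placed in degree $1$. We regard the
$x_i$ as the dual coordinates on $V$. Grade $C$ by
\[
\deg(a_0|\cdots|a_n)=|a_0|+\sum_{i\ge1}(|a_i|-1)\ \ge 0,
\]
and give $t$ and $u$ degree $0$. The degree of a cochain is its degree as a map
$A[1]^{\otimes n}\to A[1]$. The shifted exterior product $\delta$ and its Hochschild
differential $b_0$ have degree $1$, while $B$ has degree $-1$.

The algebra $A^F$ has the strictly unital structure
$\mu=\delta+\sum_{k\ge1}\frac1{k!}\cU_k(F,\dots,F)$, where $\cU$ is Kontsevich's
$L_\infty$ morphism~\cite{Kon}. Here $F$ has degree $-1$ and $\cU_k$ has degree
$1-k$, so the $k$-th term has degree $1-2k$. Thus
\begin{equation}\label{eq:mu}
\mu=\delta+\cU_1(F)+(\text{terms of degree}\le-3).
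\end{equation}
In particular $b+uB$ is $b_0$ plus terms of degree $\le-1$. The map $\cU_1$ is the
HKR map on cochains. The part of $\cU_1(f)$ with $n$ inputs is $\cU_1(f_{(n)})$, and
\begin{equation}\label{eq:U1}
\cU_1(f)(\underbrace{v,\dots,v}_{n})=f_{(n)}(v)\cdot\bone\qquad(v\in V).
\end{equation}
Cochains of degree $\le-3$ vanish on inputs from $V$. In particular
$\mu_0=F|_{x=0}\cdot\bone$. This is all that we use about $\cU$.

\head{Symbols.}
For $v=\sum v^i\epsilon_i\in V$ put $e_n(v)=(\sum v^iy_i)^n/n!$. As a functional,
this is $g\mapsto g_{(n)}(v)$. These elements span $P$, and symmetrization defines a
linear map
\[
\sigma:P\to C^N,\qquad \sigma(e_n(v))=\theta|\underbrace{v|\cdots|v}_{n}.
\]
We have $b_0\sigma=0$, since $\theta v=v\theta=v^2=0$.

\begin{Definition}
A chain $\alpha\in C[[t,u]]$ has \emph{symbol} $\omega\in P[[t,u]]$ if
$\alpha-\sigma(\omega)\in C^{<N}[[t,u]]$.
\end{Definition}

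\begin{Lemma}\label{lem:cap}
Let $\varphi=\cU_1(f)+(\text{terms of degree}\le-3)$ with $f\in S[[t]]$. If $\alpha$
has symbol $\omega$, then $\iota(\varphi)\alpha$ has symbol $f\omega$.
\end{Lemma}

\begin{proof}
The operator $B^{1|1}(\varphi)$ has degree $\le-2$. The degree of a term of
$b^{1|1}(\varphi)$ is the sum of the degrees of the components of $\mu$ and $\varphi$
that it involves. So every term of $\iota(\varphi)$ lowers the degree, except the one
built from $\delta$ and $\cU_1(f)$, which has degree $0$. By~\eqref{eq:U1}, that term
sends $\sigma(e_n(v))$ to
\[
\sum_{k=0}^n\delta\big(\cU_1(f)(\underbrace{v,\dots,v}_k),\theta\big)|\underbrace{v|\cdots|v}_{n-k}
=\sum_{k=0}^nf_{(k)}(v)\,\sigma(e_{n-k}(v))=\sigma\big(f\,e_n(v)\big).
\]
No signs occur, because $v$ has even shifted degree.
\end{proof}

\head{A Clifford algebra.}
Choose a basis $v_1,\dots,v_N$ of $V$ with $v_1\cdots v_N=\theta$ in which the
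quadratic part of $W$ is diagonal, say $W_{(2)}(\sum c_iv_i)=\sum w_ic_i^2$. Define
$q\in S$ by $q(\sum c_iv_i)=\sum c_i^2$, and consider the unfolding
$F_0=W+\lambda q$ over $\K[[\lambda]]$. The Hessian determinant of $F_0$ at $x=0$ is
\[
\Delta=\prod_i2(w_i+\lambda)\neq0 .
\]

\begin{Lemma}\label{lem:clifford}
There is a Hochschild cycle $\gamma$ of $A^{F_0}$ with symbol $1$ and Mukai pairing
$\langle\gamma,\gamma\rangle=(-1)^{N(N+1)/2}\Delta$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:mu} and~\eqref{eq:U1} we have $\mu_0=0$, $\mu_1(V)=0$ and
$v*v=-(F_0)_{(2)}(v)$ for $v\in V$. The product $*$ is the exterior product plus
terms of lower degree, so it generates the algebra from $V$. As $\mu_1$ is a
derivation of $*$, it vanishes, and hence $*$ is associative. We thus have a Clifford
algebra: the $v_i$ anticommute, $v_i*v_i=-(w_i+\lambda)$, and the $2^N$ ordered
monomials in the $v_i$ form a basis.

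Let $\gamma=v_1*\cdots*v_N$, viewed as a chain of length zero. It has symbol $1$, and
it is a cycle because $\mu_0=\mu_1=0$. A monomial $z$ of length $k$ satisfies
$z*\gamma=(-1)^{k(N-1)}\gamma*z$. Its contribution to the supertrace~\eqref{eq:mukai}
is therefore $(-1)^{k+kN+k(N-1)}\gamma*\gamma=\gamma*\gamma$, which is a scalar. Hence
\[
\langle\gamma,\gamma\rangle=2^N\gamma*\gamma
=2^N(-1)^{N(N-1)/2}\prod_i\big(-(w_i+\lambda)\big)=(-1)^{N(N+1)/2}\Delta .\qedhere
\]
\end{proof}

\section{Tsygan formality and the comparison}\label{sec:tsygan}

\head{The Tsygan formality map.}
The map of Theorem~\ref{thm:main} is
$\Phi=\cU_0^{Sh,F}=\sum_{k\ge0}\frac1{k!}\cU_k^{Sh}(F,\dots,F;-)$. By
Shoikhet~\cite{Sho} and Willwacher~\cite[Theorem 1.3]{Wil}, it is a chain map
\[
\Phi:(C[[t,u]],\,b+uB)\longrightarrow(\Omega_A^*[[t,u]],\,L_F+ud).
\]
Since $\cU_k^{Sh}$ has degree $-k$, the $k$-th term of $\Phi$ has degree $-2k$. Thus
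\begin{equation}\label{eq:Phi}
\Phi=\pi+(\text{terms of degree}\le-2),\qquad
\pi(a_0|\cdots|a_n)=\tfrac1{n!}\,a_0\,da_1\cdots da_n .
\end{equation}
This is all that we use about $\Phi$. The HKR theorem says that
$\pi:(C,b_0)\to(\Omega_A^*,0)$ is a quasi-isomorphism. Note that
$\pi\sigma(\omega)=\theta\omega$.

Theorem~\ref{thm:main} is the conjunction of Propositions~\ref{prop:symbol},
\ref{prop:conn} and~\ref{prop:pairing}, which treat the modules, the connections and
the pairings in turn.

\head{The modules.}
\begin{Lemma}\label{lem:descent}
Let $f:X\to Y$ be a quasi-isomorphism of non-negatively graded cochain complexes over
$\K$. Give $X[[t,u]]$ and $Y[[t,u]]$ odd $R[[u]]$-linear differentials that differ from
the original ones by terms of degree $\le-1$. Then any even $R[[u]]$-linear chain map
between them that differs from $f$ by terms of degree $\le-2$ is a quasi-isomorphism.
\end{Lemma}

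\begin{proof}
The differential $D$ of the cone is the differential $\partial$ of the acyclic cone of
$f$, plus terms of lower degree. Modulo $(t,u)$, a $D$-cycle is a finite sum of
homogeneous components. The top one is a $\partial$-cycle, hence equals $\partial z$
for a homogeneous $z$. Subtracting $Dz$ lowers the top degree. Degrees are bounded
below, so the cycle is a boundary. Now apply Lemma~\ref{lem:free} with $H=0$.
\end{proof}

\begin{Proposition}\label{prop:symbol}
The map $\Phi$ induces an isomorphism $HC_*^-(A^F)\to\cH_F$. Every class is represented
by a cycle that has a symbol, and $\Phi$ sends the class of such a cycle to its symbol.
The same holds after setting $u=0$.
\end{Proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:descent} applied to $\pi$.

Let $Z\subset C^N$ be the kernel of $b_0$. By the HKR theorem, the inclusion
$C^{<N}\oplus Z\subset C$ is a quasi-isomorphism for $b_0$, and
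$Z=\sigma(P)\oplus b_0C^{N-1}$. The subspace $(C^{<N}\oplus Z)[[t,u]]$ is stable under
$b+uB$. By Lemma~\ref{lem:descent}, every class has a representative in it. The
component of degree $N$ of this representative is $\sigma(\omega)+b_0\beta$ with
$\beta\in C^{N-1}[[t,u]]$. Subtracting $(b+uB)\beta$ leaves a cycle with symbol $\omega$.

Finally, let $\alpha$ be any cycle with symbol $\omega$. By~\eqref{eq:Phi},
$\Phi(\alpha)$ is $\theta\omega$ plus forms of degree $<N$. The differential $L_F+ud$ is
homogeneous and has no homology below degree $N$. So $\omega\in\cH_F$ and the lower
forms are boundaries. All of this applies equally with $u=0$.
\end{proof}

\head{The connections.}
\begin{Proposition}\label{prop:conn}
The map $\Phi$ intertwines the connections~\eqref{eq:ncconn} and~\eqref{eq:dualconn}.
\end{Proposition}

\begin{proof}
Let $\alpha$ be a cycle with symbol $\omega\in\cH_F$. By Proposition~\ref{prop:symbol},
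it is enough to find the symbols of the cycles $u\nabla_{t_j}\alpha$ and
$2u^2\nabla_u\alpha$. By~\eqref{eq:mu}, up to terms of degree $\le-3$,
\[
\partial_{t_j}\mu=\cU_1(\partial_{t_j}F),\qquad
\sum_n(2-n)\mu_n=\cU_1\Big(2F-\sum_ix_i\,\partial_iF\Big).
\]
Here $\delta$ drops out because it is constant in $t$ and has two inputs. By
Lemma~\ref{lem:cap}, $u\nabla_{t_j}\alpha$ has symbol
$u\partial_{t_j}\omega-(\partial_{t_j}F)\omega$, as required.

The operator $\Gamma$ preserves degrees, and
$\Gamma\sigma(\omega)=-\sigma(\sum y_ix_i\omega)$. So $2u^2\nabla_u\alpha$ has symbol
\[
2u^2\partial_u\omega-u\sum_iy_ix_i\omega+2F\omega-\sum_ix_i(\partial_iF)\omega .
\]
Since $(\partial_iF)\omega=-uy_i\omega$ and $x_iy_i-y_ix_i=1$, this equals
$(2u^2\partial_u+Nu+2F)\omega$.
\end{proof}

\head{The pairings.}
\begin{Lemma}\label{lem:schur}
Let $G\in S[[t]]$ be an unfolding, and let $\widetilde F=G+\sum_is_ix_i$ with new
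parameters $s_1,\dots,s_N$. Every $\K[[t,s,u]]$-linear endomorphism $T$ of
$\cV_{\widetilde F}$ that commutes with the connection is a constant in $\K$.
\end{Lemma}

\begin{proof}
For $\widetilde F$ we have $D_i=s_i-Q_i$, where the operators
$Q_i=u\partial_i-(\partial_iG)$ commute. Give $x,t,s$ weight $1$ and $u$ weight $2$.
Since $\partial_iW(0)=0$, each $Q_i$ raises the order of a power series. So
$\sum s^If_I\mapsto\sum Q^If_I$ is a well-defined retraction
$S[[t,s,u]]\to S[[t,u]]$. Its kernel is $\sum_i(s_i-Q_i)S[[t,s,u]]$, as one sees by
writing $s^I-Q^I$ as a combination of the $s_i-Q_i$. Hence
\[
\cV_{\widetilde F}\cong S[[t,u]],\qquad
\text{with $s_i$ acting as $Q_i$ and $-u\nabla_{s_i}$ acting as $x_i$.}
\]
In this model $T$ commutes with $x$, $t$ and $u$. It therefore preserves the powers of
the maximal ideal, and is multiplication by $c=T(1)$. Commuting with $Q_i$ gives
$\partial_ic=0$, so $c\in\K[[t,u]]$. Commuting with $\nabla_{t_j}$ and $\nabla_u$ gives
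$c\in\K$, by the Leibniz rule.
\end{proof}

\begin{Proposition}\label{prop:pairing}
Let $\Psi=\kappa^{-1}\Phi:HC_*^-(A^F)\to\cV_F$. Then
$\langle\alpha,\beta\rangle_\hres=(-1)^{N(N+1)/2}K^F(\Psi\alpha,\Psi\beta)$.
\end{Proposition}

\begin{proof}
We first work with the larger unfolding $\widetilde F=F+\lambda q+\sum s_ix_i$. Since
$K^{\widetilde F}$ is perfect, there is a unique endomorphism $T$ of
$\cV_{\widetilde F}$ with
$\langle\alpha,\beta\rangle_\hres=K^{\widetilde F}(T\Psi\alpha,\Psi\beta)$. Both pairings
are flat, and $\Psi$ intertwines the connections, so $T$ commutes with the connection.
By Lemma~\ref{lem:schur} there is a constant $c\in\K$ with
\begin{equation}\label{eq:c}
\langle\alpha,\beta\rangle_\hres=c\,K^{\widetilde F}(\Psi\alpha,\Psi\beta).
\end{equation}
The maps $\Phi$, $\kappa$ and both pairings commute with setting variables to zero. Such
a specialization is surjective on homology, by Lemma~\ref{lem:free} and
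Proposition~\ref{prop:symbol}. Setting $\lambda=s=0$ shows that~\eqref{eq:c} holds for
$F$. Setting $t=s=u=0$ shows that it holds, with the same $c$, on the Hochschild homology
of $A^{F_0}$.

It remains to evaluate the latter identity on the cycle $\gamma$ of
Lemma~\ref{lem:clifford}. Its symbol $1\in P$ is the functional $g\mapsto g(0)$. Write
$\partial_iF_0=\sum_jh_{ij}x_j$. The transformation law for residues~\cite[III.9]{Har},
applied modulo each power of $\lambda$, gives
\[
\kappa(\det h)(g)=\Res\,\frac{g\det h}{\partial_1F_0\cdots\partial_NF_0}=g(0).
\]
Hence $\Psi\gamma=\det h$, and $K^{F_0}(\Psi\gamma,\Psi\gamma)=\det h|_{x=0}=\Delta$.
Lemma~\ref{lem:clifford} now gives $(-1)^{N(N+1)/2}\Delta=c\,\Delta$. Since
$\Delta\neq0$, we conclude that $c=(-1)^{N(N+1)/2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
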